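# The complete quasinormal spectrum of the rotating BTZ black hole in tricritical generalized massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all graviton quasinormal modes, up to trivial diffeomorphisms, of every non-extremal BTZ black hole in tricritical generalized massive gravity. The derivation covers logarithmic points of any rank $r$, and gives the modes in closed form. The undamped mode lies in a Jordan block of size $r$. The damped modes form two towers with blocks of size $r-1$, except at resonances, which we also resolve. At nonzero angular momentum the highest poles of the dual retarded correlators have exactly these orders. This corrects the earlier assignment of a triple pole to every overtone. The zero-charge truncation removes none of the damped modes, and the first logarithmic overtone extends to an exact solution of the truncated nonlinear theory.

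Keywords: tricritical gravity; quasinormal modes; logarithmic conformal field theory

## 1 Introduction

At a critical point of three-dimensional massive gravity, a massive graviton merges with a boundary graviton and logarithmic solutions appear [1, 2]. Generalized massive gravity (GMG) [3] has tricritical points at which two massive gravitons do so together [4]. The proposed dual is a logarithmic conformal field theory (LCFT) of rank 3 [5]. It has been suggested that setting the left-moving charges to zero gives a unitary subsector [6], although such truncations can suffer from a linearization instability around AdS [7].

Quasinormal frequencies of the BTZ black hole should be poles of retarded correlators [8]. This was checked for non-critical massive gravitons in [9], and for all integer spins in [10]. Sachs [11] constructed logarithmic modes at rank 2 and associated them with double poles.

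Kim, Myung and Park [12] treated the tricritical GMG on the static black hole of unit mass. They computed two descendants of a log-square mode, inferred one tower of frequencies, and associated triple poles with the whole tower. They left open the finite temperature LCFT and the effect of the truncation. Moon and Myung [13, 14] later derived thermal correlators of rank 3 and of higher rank from scalar models. For the graviton they again obtained a tower of triple poles, which the truncation reduces to a tower of simple poles. The triple poles were also used in [15]. None of these works classifies the critical modes modulo diffeomorphisms.

We carry out that classification for arbitrary mass, spin and rank, away from extremality. For modes proportional to $e^{-i\omega t-ik\phi}$ in the tricritical GMG, the results are as follows.

- The only undamped modes are a block of size 3 at $\omega=k$ and a block of size 1 at $\omega=-k$.
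- The damped frequencies are $k-4\pi iT_Rn$ with $n\ge1$, and $-k-4\pi iT_Ln$ with $n\ge2$. Each carries a block of size **2**. Where the two towers meet, the blocks have sizes 3 and 1.
- The retarded correlators have at most double poles at the damped frequencies.
- Every damped mode survives the truncation. A mode decaying as $t\,e^{-4\pi T_Rt}$ survives it nonlinearly.

The loss of one logarithm has a precedent. Giribet, Kleban and Porrati [16] found that, at rank 2 on global AdS, a descendant of the logarithmic mode obeys Brown–Henneaux conditions after a diffeomorphism. We also use differentiation with respect to the mass, as in [2, 11].

## 2 Generalized massive gravity

The action is

$$
S=\frac1{16\pi G}\int d^3x\sqrt{-g}\Big[R-2\lambda+\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)+\frac1\mu L_{\rm CS}\Big].\tag{1}
$$

We set the AdS radius to one and take the tricritical values $m^2=2\mu=3/2$. For $g=\bar g+h$, define

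$$
\mathcal G_{\mu\nu}(h)=\delta(G_{\mu\nu}-g_{\mu\nu}),\qquad (\mathcal Dh)_{\mu\nu}=\epsilon_\mu{}^{\alpha\beta}\bar\nabla_\alpha h_{\beta\nu},\qquad D^{L/R}=1\pm\mathcal D .\tag{2}
$$

The tensor $\mathcal G$ is gauge invariant and divergence free. The operator $\mathcal D$ preserves symmetric transverse-traceless (TT) tensors. On these, $\mathcal D^2=\bar\nabla^2+3$ and $\mathcal G(h)=\frac12D^LD^Rh$.

The linearized equations of (1) are [4]

$$
\mathcal G^\mu{}_\mu=0,\qquad (D^L)^{r-1}(D^R)^{\bar r-1}\mathcal G=0,\tag{3}
$$

with $(r,\bar r)=(3,1)$. We allow any $r,\bar r\ge1$. This includes critical topologically massive gravity $(2,1)$, critical new massive gravity $(2,2)$, and the parity-even tricritical theory $(3,3)$ of [6].

Put $a=2\pi T_L=r_+-r_-$ and $b=2\pi T_R=r_++r_-$, both positive. The BTZ exterior is

$$
ds^2=d\rho^2+\tfrac14(du^2+dv^2)-\tfrac12\cosh2\rho\;du\,dv,\qquad u=a(t+\phi),\quad v=b(t-\phi).\tag{4}
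$$

The black hole of [12] has $a=b=1$. We use the chart

$$
x=e^u\tanh\rho,\quad y=e^{-v}\tanh\rho,\quad z=\frac{e^{(u-v)/2}}{\cosh\rho},\qquad ds^2=\frac{dx\,dy+dz^2}{z^2}.\tag{5}
$$

The exterior is $x,y>0$, the future horizon is $y=0$, and translations of $t$ and $\phi$ rescale the coordinates. We also need

$$
\tilde x=e^v\tanh\rho=\frac{x}{xy+z^2},\qquad w=\frac1{\cosh^2\rho}=\frac{z^2}{xy+z^2}.\tag{6}
$$

The functions $(x,\tilde x,w)$ form a smooth chart across the horizon, which lies at $w=1$.

Let $\theta=z\partial_z$. We write $O(z^{\alpha-})$ for a quantity which, with all its derivatives under $\theta,\partial_x,\partial_y$, is $O(z^{\alpha-\delta})$ for every $\delta>0$, locally uniformly in $x,y>0$. A *quasinormal mode* is a solution of (3) with three properties.

(i) $\mathcal L_{\partial_\phi}h=-ikh$ with $k\in\mathbb Z$, and $(\mathcal L_{\partial_t}+i\omega)^Nh=0$ for some $N$.

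(ii) $h$ is smooth up to the future horizon. This is the ingoing condition, in the form used in [17].

(iii) The components of $h$ in the chart (5) are $O(z^{0-})$.

Condition (iii) permits any power of a logarithm, so it includes the log-square conditions of [4]. No gauge is fixed.

A diffeomorphism is *trivial* if its generator is single valued on the exterior and $\xi^\mu=O(z^{3-})$. Let $\mathcal Q(\omega,k)$ be the space of quasinormal modes modulo trivial diffeomorphisms. A Jordan block of size $s$ for $\partial_t$ on $\mathcal Q$ represents a time dependence $t^{s-1}e^{-i\omega t}$ which cannot be gauged away.

## 3 Logarithmic modes in closed form

Suppose that $P$ is TT and $(D^L)^sP=0$. Then $H=\sum_{i<s}\varepsilon^i(-D^L/2)^{s-1-i}P$ satisfies

$$
(D^L+2\varepsilon)H=0\pmod{\varepsilon^s},\tag{7}
$$

and $P=[\varepsilon^{s-1}]H$, where the bracket extracts a Taylor coefficient. We therefore solve (7). All equations in this section hold modulo $\varepsilon^s$.

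Write the traceless tensor $H$ as

$$
H=\psi_0\,dx^2+4\psi_1\,dx\,dz+\psi_2\,(4dz^2-2dx\,dy)-4\psi_3\,dy\,dz+\psi_4\,dy^2 .\tag{8}
$$

Let $\eta=dx\,dy+dz^2$, with volume form $\hat\epsilon_{xyz}=1/2$. Raising the indices of $\hat\epsilon$ with $\eta$, we have

$$
(\mathcal DH)_{\mu\nu}=\hat\epsilon_\mu{}^{\alpha\beta}\big(z\partial_\alpha H_{\beta\nu}+\delta^z_\alpha H_{\beta\nu}-\eta_{\alpha\nu}H_{\beta z}\big).
$$

The components of (7) are then equivalent to

$$
(\theta-2\varepsilon-j)\psi_j=2z\,\partial_x\psi_{j+1},\tag{9}
$$

$$
(\theta+2\varepsilon-1+j)\psi_{j+1}=-2z\,\partial_y\psi_j,\tag{10}
$$

for $j=0,1,2,3$. Transversality follows, because $\mathcal DH$ is symmetric.

Let $\mathcal E$ be the space of functions $e^{-i\omega t-ik\phi}\times(\text{polynomial in }t)$, regarded as functions of $(u,v)$. On $\mathcal E[\varepsilon]/\varepsilon^s$ define the commuting operators

$$
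B=\varepsilon+\partial_v,\qquad C=2+\varepsilon+\partial_u .
$$

With $\nu=\partial_t+i\omega$, they are

$$
B=B_0+\varepsilon+\frac{\nu}{2b},\quad C=C_0+\varepsilon+\frac\nu{2a},\qquad B_0=-\frac{i(\omega-k)}{2b},\quad C_0=2-\frac{i(\omega+k)}{2a}.\tag{11}
$$

A holomorphic function of $(B,C,\varepsilon)$ acts through its Taylor series at $(B_0,C_0,0)$, which terminates on each element. If the function is nonzero at that point, it is invertible and we call it a *unit*. Also, a holomorphic function of $\nu$ which is not identically zero maps $\mathcal E$ onto $\mathcal E$, since it is a unit times a power of $\nu$.

**Solutions near infinity.** Take $X,\chi\in\mathcal E[\varepsilon]/\varepsilon^s$ with

$$
BX=2\varepsilon\chi.\tag{12}
$$

Set $\hat X=x^{-2-\varepsilon}y^{-\varepsilon}X$ and $\hat\chi=x^{-2-\varepsilon}y^{-1-\varepsilon}\chi$, evaluated at $(u,v)=(\ln x,-\ln y)$. Then (12) reads $-\partial_y\hat X=2\varepsilon\hat\chi$. Term-by-term substitution shows that

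$$
\psi_j=z^{2\varepsilon+j}\sum_{l\ge0}\frac{z^{2l}\,\partial_x^l(-\partial_y)^{l+j}\hat X}{l!\,(2\varepsilon)_{l+j}}\tag{13}
$$

solves (9) and (10). Here $(\cdot)_l$ is the rising factorial. For $l+j\ge1$, the quotient $-\partial_y\hat X/2\varepsilon$ stands for $\hat\chi$, so no division by $\varepsilon$ occurs.

Conversely, every solution obeying (i) and (iii) has this form. Integrating (9) first gives $\psi_1,\psi_2,\psi_3=O(z^{1-})$. Using it again for $j=1$ and $j=0$ gives

$$
\psi_1=z^{1+2\varepsilon}\hat\chi+O(z^{2-}),\qquad \psi_0=z^{2\varepsilon}\hat X+O(z^{2-})
$$

for some $\hat\chi,\hat X$. These inherit (i), and (10) with $j=0$ gives (12). After subtracting (13), we may assume $\psi_0,\psi_1=O(z^{2-})$.

By (i), $x\partial_x$ and $y\partial_y$ act as $-\theta/2$ plus constant matrices on the finite-dimensional span of the time derivatives. The two equations with $j=0$ thus form a linear ordinary differential system in $z$. The coefficient matrix of $(\theta\psi_0,\theta\psi_1)$ has determinant $1+z^2/xy>0$, and $z=0$ is a regular singular point with exponents $0$ and $1$. Hence $\psi_0=\psi_1=0$. Equation (10) now leaves only $\psi_{j+1}\propto z^{1-j-2\varepsilon}$ for $j=1,2,3$. The bounds above exclude these in turn.

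The sum in (13) is hypergeometric, with parameters $(4+2\varepsilon-C,\,B+j;\,2\varepsilon+j)$ and argument $-z^2/xy$. Apply Pfaff's identity

$$
F(\alpha,\beta;c;-\zeta)=(1+\zeta)^{-\beta}F\Big(c-\alpha,\beta;c;\frac{\zeta}{1+\zeta}\Big).
$$

The result is valid on the whole exterior:

$$
\boxed{\ \psi_j=\frac{(z\tilde x)^jw^\varepsilon}{x^2}\sum_{l\ge0}\frac{(B)_{j+l}\,(C-4+j)_l}{(2\varepsilon)_{j+l}\;l!}\,w^l\,X\,\Big|_{(u,v)=(\ln x,\,\ln\tilde x)}\ }\tag{14}
$$

As before, $BX/2\varepsilon$ means $\chi$.

**The horizon.** We claim that (14) is smooth at the future horizon if and only if

$$
\mathcal J\chi=0,\qquad \mathcal J=\frac1{\Gamma(B+1)\,\Gamma(C)}.\tag{15}
$$

Up to a unit, $\mathcal J$ is a product of at most one factor $B+n$ with $n\ge1$ and at most one factor $C+n'$ with $n'\ge0$. For large $l$, the coefficient of $\chi$ in (14) contains $(B+1)_{j+l-1}(C-4+j)_l$, which is divisible by this product. So (15) makes every sum terminate. The prefactor is smooth, and hence so is $H$.

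For the converse, $\psi_4$ is a smooth invertible prefactor times

$$
\Phi(w)=(B+1)_3\,F(C,B+4;2\varepsilon+4;w)\,\chi .
$$

Put $\gamma=B+C-3-2\varepsilon$ and take $N$ large. Differentiating the series $N$ times, and using Euler's transformation and Gauss's sum, gives

$$
\lim_{w\to1}(1-w)^{\gamma+3+N}\,\Phi^{(N)}(w)=\Gamma(2\varepsilon+4)\,\Gamma(\gamma+3+N)\,\mathcal J\chi .\tag{16}
$$

The limit is locally uniform in the parameters, so it holds for our operators. If $H$ is smooth, the left side vanishes. The two gamma functions on the right are units, so (15) follows. This argument also applies when the horizon exponents differ by an integer.

## 4 Boundary conditions and the spectrum

We now pass from (7) to metric perturbations. Write $X=\sum_iX_i\varepsilon^i$ and define

$$
V_r=\Big\{X\in\mathcal E[\varepsilon]/\varepsilon^r:\ \ \partial_vX_0=0,\quad \frac1{\Gamma(B)\Gamma(C)}X=0\Big\}.\tag{17}
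$$

For $X\in V_r$, the first condition makes $BX$ divisible by $\varepsilon$. Thus (12) determines $\chi$ modulo $\varepsilon^{r-1}$. The second condition says that $\mathcal J\chi=0$ modulo $\varepsilon^{r-1}$. Since $\mathcal J|_{\varepsilon=0}$ is onto, we can choose the last coefficient of $\chi$ so that (15) holds modulo $\varepsilon^r$.

With $H$ given by (8) and (14), put

$$
h[X]=[\varepsilon^{r-1}]H .\tag{18}
$$

We have $\mathcal G(H)=-2\varepsilon(1+\varepsilon)H$, so $(D^L)^{r-1}$ annihilates $\mathcal G(h[X])$. Therefore $h[X]$ is a quasinormal mode. At large $\rho$,

$$
h[X]_{uu}=\sum_{i=0}^{r-1}\frac{(\ln4-2\rho)^{r-1-i}}{(r-1-i)!}\,X_i+o(1),\qquad h[X]_{vv}=o(1).\tag{19}
$$

Trivial diffeomorphisms change these two components by $o(1)$. Thus $X$ is gauge invariant, and $h[X]$ is nontrivial whenever $X\neq0$. Exchanging $u\leftrightarrow v$, $a\leftrightarrow b$ and $k\to-k$ gives a space $\bar V_{\bar r}$ of right-moving modes, whose data appear in $h_{vv}$.

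**There are no other modes.** First suppose that $\mathcal G(h)=0$. With $i,j\in\{x,y\}$,

$$
(\mathcal L_\xi\bar g)_{zz}=\frac2z\,\partial_z\frac{\xi^z}{z},\qquad (\mathcal L_\xi\bar g)_{iz}=\frac{\eta_{ij}\partial_z\xi^j+\partial_i\xi^z}{z^2}.\tag{20}
$$

Integration from $z=0$ gives a unique $\xi=O(z^{3-})$ which sets $h_{z\mu}=0$. By uniqueness it inherits (i).

In this gauge the linearized Einstein equations give $h_{ij}=z^{-2}h^{(0)}_{ij}(x,y)+h^{(2)}_{ij}(x,y)$, where $h^{(2)}$ is traceless and conserved if $h^{(0)}=0$ [18]. Condition (iii) forces $h^{(0)}=0$, so $h=f(x)dx^2+\bar f(y)dy^2$. The class of $h$ is therefore fixed by the limits of $h_{uu}$ and $h_{vv}$, which depend only on $u$ and only on $v$, respectively. These limits are realized by $X=\varepsilon^{r-1}X_{r-1}(u)$ and its mirror image. In particular, the class of (18) does not depend on the choice of the last coefficient of $\chi$.

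Now let $h$ be any quasinormal mode. The polynomials $(1+\mathcal D)^{r-1}$ and $(1-\mathcal D)^{\bar r-1}$ are coprime. Hence $\mathcal G(h)=\mathcal G_L+\mathcal G_R$, with $(D^L)^{r-1}\mathcal G_L=0$ and $(D^R)^{\bar r-1}\mathcal G_R=0$. Both parts are polynomials in $\mathcal D$ applied to $\mathcal G(h)$, so they obey (i)–(iii).

If $r\ge2$, Section 3 with $s=r-1$ gives

$$
\mathcal G_L=[\varepsilon^{r-2}]\big(-2(1+\varepsilon)H\big),
$$

where the data of $H$ obey (12) and (15) modulo $\varepsilon^{r-1}$. Since $\partial_v$ is onto, we can choose $X_{r-1}$ so that (12) holds modulo $\varepsilon^r$. Then $X\in V_r$ and $\mathcal G(h[X])=\mathcal G_L$. Subtracting this mode and its right-moving counterpart reduces $h$ to the case $\mathcal G=0$. We have proved that

$$
\mathcal Q(\omega,k)\cong V_r\oplus\bar V_{\bar r}.\tag{21}
$$

By (19), the isomorphism commutes with $\partial_t$.

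**Jordan blocks.** The operator $1/\Gamma(B)\Gamma(C)$ is a unit unless $B_0$ or $C_0$ is a non-positive integer. By (11), the possible frequencies are

$$
\omega^{\rm I}_n=k-2ibn\quad(n\ge0),\qquad \omega^{\rm II}_n=-k-2ian\quad(n\ge2).\tag{22}
$$

If $\omega$ belongs to only one tower, the second condition in (17) is $(\nu+2b\varepsilon)X=0$ or $(\nu+2a\varepsilon)X=0$, respectively. Its solutions are

$$
X=c(\varepsilon)\,e^{-2b\varepsilon t}e^{-i\omega^{\rm I}_nt-ik\phi}\qquad\text{or}\qquad X=c(\varepsilon)\,e^{-2a\varepsilon t}e^{-i\omega^{\rm II}_nt-ik\phi}.\tag{23}
$$

At $\omega=k$ the condition $\partial_vX_0=0$ is automatic. The polynomial $c$ is arbitrary, and there is one block of size $r$. At any other frequency $\partial_v$ is invertible, so

$$
X_0=0\qquad(\omega\ne k).\tag{24}
$$

Then $c(0)=0$, and the block has size $r-1$.

The towers meet exactly when $k=0$ and $bn=an'$ with $n\ge1$ and $n'\ge2$. In that case write $X=\varepsilon X'$ and $s=r-1\ge1$. The condition becomes

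$$
(\nu+2a\varepsilon)(\nu+2b\varepsilon)X'=0\pmod{\varepsilon^s}.
$$

Its solution space has dimension $2s$. After removing $e^{-i\omega t}$, it is generated over polynomials in $\varepsilon$ by $e^{-2a\varepsilon t}$ and

$$
\sum_{l\ge0}\frac{(-2\varepsilon)^l\,(a^l+a^{l-1}b+\dots+b^l)}{(l+1)!}\,t^{l+1}.
$$

Since $a,b>0$, the highest degree in $t$ is $s$, so the largest block has size $s+1$. The kernel of $\nu$ consists of constant amplitudes annihilated by $\varepsilon^2$, and has dimension $\min(2,s)$. The blocks therefore have sizes $s+1$ and $s-1$.

**Theorem.** *On every non-extremal BTZ black hole, the quasinormal modes of (3) are, modulo trivial diffeomorphisms, the sums of the modes (18) and their mirror images. For $r\ge2$ the left-moving sector has exactly the following Jordan blocks, a block of size zero being absent.*

| Frequency | Rank $r$ | Tricritical GMG |
|---|---|---|
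| $k$ | $r$ | 3 |
| $k-4\pi iT_Rn$, $n\ge1$ | $r-1$ | 2 |
| $-k-4\pi iT_Ln$, $n\ge2$ | $r-1$ | 2 |
| common to both damped towers | $r$ and $r-2$ | 3 and 1 |

*The last row replaces the preceding two where it applies. A sector of rank one contains only its boundary graviton. For the tricritical GMG this adds one block of size 1 at $\omega=-k$.*

**The descendants of [12].** Set $a=b=1$. The chiral highest weight solution of mass $1+2\varepsilon$ has $\hat X=x^{-2-2\varepsilon-ik}$. In the chart (5), the generators used in [12] are

$$
L_{-1}=-\partial_x,\qquad \bar L_{-1}=y^2\partial_y+yz\partial_z-z^2\partial_x .
$$

They act on $\hat X$ as $-\partial_x$ and $y^2\partial_y+2\varepsilon y$. The $n$-th descendant under $\bar L_{-1}L_{-1}$ therefore has

$$
X=(2\varepsilon)_n\,(2+2\varepsilon+ik)_n\;e^{-2(n+\varepsilon)t-ik(t+\phi)} .\tag{25}
$$

Together with (14), this gives every descendant explicitly. The log-square mode of [12] is $\frac14[\varepsilon^2]H$. Put $Y=-t-\ln\sinh\rho$. Apart from the factor $e^{-2nt-ik(t+\phi)}$, its $uu$ component at large $\rho$ is

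$$
1+(2+ik)Y\quad(n=1),\qquad 11-k^2+7ik+(6-k^2+5ik)Y\quad(n=2).
$$

Both expressions agree with the components printed in [12].

For every $n\ge1$, the factor $(2\varepsilon)_n$ has a simple zero at $\varepsilon=0$. This proves the expectation in [12] that all descendants grow linearly in $\rho$. It also shows that $(\mathcal L_{\partial_t}+i\omega)^2$ maps each of them to a trivial diffeomorphism, so their $t^2$ terms are pure gauge. In the same way, the rank-2 overtones of [11] have blocks of size 1. The second tower in (22) is not among the descendants (25).

**Falloff.** For the modes (18), the components $h_{xz},h_{zz},h_{yz}$ are $O(z^{1-}),O(z^{2-}),O(z^{3-})$, respectively. We can remove them near infinity using (20), with $\xi$ cut off at finite $\rho$. This changes $h_{xx},h_{xy},h_{yy}$ by $O(z^{2-})$. If (19) has degree $d$ in $\rho$, the new representative satisfies

$$
h_{uu}=O(\rho^d),\qquad h_{u\rho}=O(\rho^de^{-2\rho}),\tag{26}
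$$

and its other components obey the Brown–Henneaux conditions. For $d=2$ and $d=1$ these are the log-square and log conditions of [4]. Thus the theorem gives the spectrum of the tricritical GMG under the log-square conditions.

## 5 Rank-$r$ LCFT at finite temperature

Let $\mathcal O_0$ be the left-moving stress tensor and $\mathcal O_1,\dots,\mathcal O_{r-1}$ its logarithmic partners. The standard correlators on the plane can be written as

$$
\langle\mathcal O_i(Z)\mathcal O_j(0)\rangle=[\varepsilon^{\,i+j-r+1}]\;\mathcal N(\varepsilon)\,Z^{-4-2\varepsilon}\bar Z^{-2\varepsilon},\qquad \mathcal N(0)\ne0 .\tag{27}
$$

For $r=3$ this gives the pattern $Z^{-4}$, $Z^{-4}\ln|Z|^2$, $Z^{-4}\ln^2|Z|^2$ of [5, 6]. The higher coefficients of $\mathcal N$ can be changed by triangular redefinitions of the operators.

The generating function has weights $(2+\varepsilon,\varepsilon)$. The exponential map turns it into a multiple of

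$$
(2\sinh\tfrac u2)^{-4-2\varepsilon}\,(2\sinh\tfrac v2)^{-2\varepsilon}.
$$

The retarded commutator is proportional to $\sin2\pi\varepsilon$ times this function, restricted to $u,v>0$. As in [8, 19], its Fourier transform follows by analytic continuation from

$$
\int_0^\infty e^{ipu}(2\sinh\tfrac u2)^{-2\Delta}du=\frac{\Gamma(1-2\Delta)\,\Gamma(\Delta-ip)}{\Gamma(1-\Delta-ip)} .
$$

The prefactor $\sin(2\pi\varepsilon)\Gamma(-3-2\varepsilon)\Gamma(1-2\varepsilon)$ tends to $\pi/6$. Absorbing it and the other regular factors into $\mathcal N$, we obtain, up to contact terms,

$$
G^R_{ij}=[\varepsilon^{\,i+j-r+1}]\;\mathcal N(\varepsilon)\,\frac{\Gamma(B)\,\Gamma(C)}{\Gamma(B+1-2\varepsilon)\,\Gamma(C-3-2\varepsilon)} .\tag{28}
$$

Here $B=B_0+\varepsilon$ and $C=C_0+\varepsilon$ are numbers. Summing over images in $\phi$ restricts $k$ to integers.

The bulk graviton gives the same function. At generic frequency, the connection formula splits (14) into two solutions with different exponents at $w=1$. Up to a factor independent of $j$, the regular one is obtained by replacing the sum in (14) with

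$$
(-1)^j\frac{(B)_j}{(\gamma)_j}\,F(C-4+j,\,B+j;\,\gamma+j;\,1-w).
$$

As $w\to0$, this solution has $H_{uu}\simeq w^\varepsilon X$ and $H_{vv}\simeq w^{-1-\varepsilon}J$. Omitting the common plane wave, the response and the source are

$$
X=\frac{\Gamma(\gamma)\,\Gamma(1-2\varepsilon)}{\Gamma(B+1-2\varepsilon)\,\Gamma(C-3-2\varepsilon)},\qquad J=\frac{\Gamma(\gamma)\,\Gamma(3+2\varepsilon)}{\Gamma(B)\,\Gamma(C)} .\tag{29}
$$

The regular solution is holomorphic at $\varepsilon=0$, so its Taylor coefficients solve the critical equations. The ratio $X/J$ is the generating function in (28), with $\mathcal N=\Gamma(1-2\varepsilon)/\Gamma(3+2\varepsilon)$.

We now read off the poles. Let $\omega_*$ be a frequency in (22). Put $\sigma=-i(\omega-\omega_*)/2b$ for the first tower and $\sigma=-i(\omega-\omega_*)/2a$ for the second. If $k\neq0$, the gamma functions belonging to the other tower have non-real arguments, so they are finite and nonzero. The generating function is therefore a nonvanishing holomorphic function times

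$$
\frac1{\sigma+\varepsilon}\quad(\omega_*=k),\qquad \frac{\sigma-\varepsilon}{\sigma+\varepsilon}=1+2\sum_{l\ge1}\Big(-\frac\varepsilon\sigma\Big)^l\quad(\omega_*\text{ damped}).\tag{30}
$$

Hence, with $l=i+j-r+1\ge0$, the correlator $G^R_{ij}$ has a pole of order exactly $l+1$ at $\omega=k$. Its order is exactly $l$ at every damped frequency, and it has no other poles. For $r=3$ the orders are:

| Correlator | At $\omega=k$ | On both damped towers |
|---|---|---|
| $G^R_{02},\ G^R_{11}$ | 1 | no pole |
| $G^R_{12}$ | 2 | 1 |
| $G^R_{22}$ | 3 | 2 |

The last row equals the block sizes in the theorem.

For $k=0$, the second ratio of gamma functions can contribute a further factor. At a resonance there are two factors of the second type in (30), and at $\omega=0$ there is an extra factor linear in $\omega$ and $\varepsilon$. The pole order then never exceeds $l$. In particular, the enlarged resonant block does not produce a pole of order $r$.

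The extra power in [12, 13] comes from differentiating $\Gamma(\bar h+ip)\Gamma(\bar h-ip)$ without its prefactor $1/\Gamma(2\bar h)$. Dropping that prefactor is harmless at a generic weight. For the graviton, however, $\bar h=\varepsilon$ and the prefactor vanishes at the critical point.

## 6 Truncation of the tricritical GMG

Take $(r,\bar r)=(3,1)$. The left-moving charges are the Fourier modes of the coefficient of $\rho^2$ in $h_{uu}$ [4]. By (19), they all vanish exactly when $X_0=0$. By (26), this is equivalent to the log boundary conditions.

Equation (24) now determines the effect of the truncation. **It shortens the block at $\omega=k$ from 3 to 2 and leaves every damped block unchanged.** Taking a further quotient by the left-moving boundary gravitons affects only $\omega=k$.

The tower of simple poles proposed in [12, 13] thus describes neither the truncated solutions nor the retained correlator. The solutions still contain $t\,e^{-i\omega t}$ at every damped frequency, while $G^R_{11}$ has no damped pole.

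One might expect a linearization instability like that of [7] to remove the surviving logarithmic modes. We show that it does not remove the first overtone. At $\omega^{\rm I}_1$, the first solution in (23) is

$$
\hat X=\varepsilon\,y\,f(x),\qquad f=\tilde c(\varepsilon)\,x^{-2-\varepsilon-(1+\varepsilon)b/a-ik/a},
$$

and we take $\tilde c(0)\neq0$. With $\hat\chi=-f/2$, Eq. (13) gives

$$
H=z^{2\varepsilon}\big[(\varepsilon yf-\tfrac12z^2f')\,dx^2-2zf\,dx\,dz\big].
$$

Adding the trivial diffeomorphism $\xi=z^{4+2\varepsilon}f\,\partial_y/(2+\varepsilon)$ removes the mixed term and leaves an overall factor $\varepsilon$. The real part of the mode becomes $\Psi_1dx^2$, where

$$
\Psi_1={\rm Re}\;[\varepsilon^1]\;z^{2\varepsilon}\Big(yf-\frac{z^2f'}{4+2\varepsilon}\Big).\tag{31}
$$

We seek an exact solution of the form

$$
ds^2=\frac{dx\,dy+dz^2}{z^2}+\big(\kappa\Psi_1+\kappa^2\Psi_2(x,z)\big)\,dx^2 .\tag{32}
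$$

Metrics of this type without the logarithm were found for chiral gravity in [20], and for GMG in [21]. We use the boost-weight counting familiar from Kundt metrics [22].

Give weight $+1$ to $dx$, weight $-1$ to $dy$ and $y$, and weight zero to $x,z,dz$. Dual vectors have the opposite weights. The background metric and volume form have weight zero. Differentiation and contraction never lower the weight. The determinant of (32) equals that of the background, so its field equations are polynomial in $\kappa$ and $y$.

The tensor $\Psi_1dx^2$ has weight at least 1, and $\Psi_2dx^2$ has weight 2. A term of order $\kappa^n$ in the field equations therefore has weight at least $n$. But a covariant two-tensor which is polynomial in $y$ has weight at most 2, with equality only for $S(x,z)dx^2$. All terms of order $\kappa^3$ and higher thus vanish. The term of order $\kappa$ vanishes because (31) solves the linear equations.

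At order $\kappa^2$, the tensor $\Psi_2dx^2$ is TT, and $\mathcal D$ acts on it as $-(\theta+1)$. The only remaining equation is

$$
\theta^3(\theta+2)\Psi_2=S(x,z),\tag{33}
$$

where $S$ is quadratic in the part of $\Psi_1$ proportional to $y$. Under the isometry $(y,z)\to(s^2y,sz)$, that part scales as $s^2$ times a linear polynomial in $\ln s$. Hence $S$ is $z^4$ times a polynomial of degree at most two in $\ln z$.

The operator in (33) is invertible on such functions, because $4^3\cdot6\ne0$. So (33) has a unique solution $\Psi_2$ of the same form. Uniqueness makes $\Psi_2dx^2$ periodic in $\phi$. It also makes the quadratic map $\Psi_1\mapsto\Psi_2$ commute with time translations, so $\Psi_2dx^2=O(t^2e^{-4bt})$ at fixed $\rho$.

Consequently, **(32) solves the full tricritical GMG equations for every real $\kappa$.** It is smooth and Lorentzian on the region $x,z>0$, which contains the exterior and future horizon of the background. It obeys the log boundary conditions, since $\Psi_2=O(z^4\ln^2z)$. For $\kappa\neq0$ it approaches the BTZ metric as $t\,e^{-4\pi T_Rt}$, and this behavior is visible in the boundary coefficient $X_2$.

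## 7 Discussion

For the equations (3), the quasinormal problem on a non-extremal BTZ black hole reduces to the two conditions in (17). The gamma functions fix the frequencies. The conservation law $\partial_vX_0=0$ removes one member of the Jordan cell at every damped frequency. The same reduction occurs in the thermal correlators, and it explains why the zero-charge truncation leaves the damped spectrum unchanged.

We have classified the modes, but have not proved that arbitrary initial data can be expanded in them. Extremal black holes are not covered. The nonlinear construction applies to the first overtone of the first tower. Whether every damped mode extends to an exact solution with log boundary conditions remains open.
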